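\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of global existence for quasilinear wave\\
equations with null conditions on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zha proved that symmetric systems of quasilinear wave equations with null
conditions on the half line, with homogeneous Dirichlet boundary values, have
global classical solutions for small data. We derive this theorem from one change
of variables. A reparametrization of the null coordinates maps
$\R^+\times\R^+$ onto a bounded triangle, and the null conditions make the new
system regular up to the edge at infinity. Global existence then reduces to
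existence on a fixed time interval, which needs only the ordinary energy
inequality. The proof requires one derivative fewer and less decay of the data than
the original one.\\
\emph{keywords}: Quasilinear wave equations in one space dimension; Dirichlet
problem; null condition; conformal compactification.\\
\emph{2020 MSC}: 35L05; 35L53; 35L72.
\end{abstract}

\section{Introduction}

Luli, Yang and Yu \cite{LYY}, improving a result of Nakamura \cite{Nak}, proved
that semilinear wave equations on the line with null conditions have global
solutions for small Cauchy data. Zha \cite{Zha20} extended this to quasilinear
systems. Linear waves on the line do not decay, in contrast with the three and two
dimensional settings of Christodoulou \cite{Chr}, Klainerman \cite{Kla} and Alinhac
\cite{Ali}. The proofs in \cite{LYY,Zha20} use weighted energies to measure how
waves moving in opposite directions separate.

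In \cite{Zha24}, Zha proved the corresponding theorem for quasilinear systems on the
half line with the Dirichlet condition. We refer to that paper for the earlier
results on the half line, which concern semilinear systems and stronger null
conditions. Our aim is to give a simpler proof of this theorem.

The rest of this section states the result and compares the method with earlier
ones. Section \ref{sec2} contains standard facts about wave equations on a bounded
square. The null conditions enter only in Section \ref{sec3}, where the theorem is
proved.

\subsection{Main result}

Write $\R^+=[0,\infty)$ and $\langle x\rangle=(1+x^2)^{1/2}$. For
$(t,x)\in\R^+\times\R^+$ put
\[
\xi=\frac{t+x}{2},\quad \eta=\frac{t-x}{2},\qquad\text{so that}\qquad
\partial_\xi=\partial_t+\partial_x,\quad \partial_\eta=\partial_t-\partial_x .
\]
We study the system
\begin{equation}\label{eq}
u_{\xi\eta}=A_1(u,u_\xi,u_\eta)u_{\xi\eta}+A_2(u,u_\xi,u_\eta)u_{\xi\xi}
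+A_3(u,u_\xi,u_\eta)u_{\eta\eta}+F(u,u_\xi,u_\eta)
\end{equation}
for $u:\R^+\times\R^+\to\R^n$. The functions $A_i$ and $F$ are smooth on $\R^{3n}$,
with values in the $n\times n$ matrices and in $\R^n$, respectively. The \emph{null
conditions} ask that, for $(u,p,q)$ in some ball $\mathcal B$ centered at the origin
of $\R^{3n}$,
\begin{equation}\label{null}
\begin{aligned}
A_1(u,p,q)&=O(|u|+|p|+|q|),\qquad & A_2(u,p,q)&=O(|q|),\\
A_3(u,p,q)&=O(|p|), & F(u,p,q)&=O(|p||q|).
\end{aligned}
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{ibc}
u(t,0)=0,\qquad u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x),
\end{equation}
and the data are subject to the compatibility conditions
\begin{equation}\label{comp}
u_0(0)=u_0'(0)=u_0''(0)=u_1(0)=u_1'(0)=0 .
\end{equation}
A global classical solution is a solution in $C^2(\R^+\times\R^+)$.

\begin{thm}\label{main}
Let $A_1,A_2,A_3$ be symmetric, let \eqref{null} hold, and let $\gamma>5/2$. There is
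$\eps_0>0$ with the following property. If $0<\eps\le\eps_0$ and the data satisfy
\eqref{comp} and
\begin{equation}\label{small}
\sum_{l=0}^{3}\|\langle x\rangle^{\gamma}\partial_x^lu_0\|_{L^2(\R^+)}
+\sum_{l=0}^{2}\|\langle x\rangle^{\gamma}\partial_x^lu_1\|_{L^2(\R^+)}\le\eps,
\end{equation}
then the problem \eqref{eq}, \eqref{ibc} has exactly one global classical solution.
\end{thm}

This contains \cite[Theorem 1.1]{Zha24}. That theorem has the same conclusion, but
it takes $\gamma=3+3\delta$ with $0<\delta<1$, includes one more derivative of $u_0$
and of $u_1$ in \eqref{small}, and also assumes $u_1''(0)=0$.

The proof in \cite{Zha24} commutes the system with $\partial_t$, which preserves the
boundary condition. The weighted estimate of top order then loses weight. The loss
is recovered from a second estimate with heavier weights, which in turn loses a
derivative. The two are closed together, along with their space-time counterparts,
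in a coupled bootstrap.

We neither use nor prove those estimates. We substitute $\xi=g(X)$, $\eta=g(Y)$, where
$g:(-1,1)\to\R$ is a diffeomorphism and $a=1/g'$ is a polynomial. By \eqref{null},
every term of \eqref{eq} acquires the factor $a(X)a(Y)$. Cancelling it leaves a
symmetric quasilinear wave system with smooth coefficients on a bounded region,
and any such system is solvable there for small data. We include a proof of this
last fact by the usual iteration (compare \cite{DH}). Thus the only result on
hyperbolic equations that we quote is the solvability of \emph{linear} mixed
problems with smooth coefficients on a bounded interval.

The idea of turning a global problem into a local one by conformal compactification
is that of Christodoulou \cite{Chr}. The closest precedent known to us is due to
Lindblad \cite{Lin}, who applied it to the minimal surface equation, also in one space
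dimension, for compactly supported Cauchy data; see the discussion in \cite{Wong}.
The freedom to choose the function $g$ is special to one space dimension. Its
infinitesimal form appears in \cite{LYY}, where conformal Killing fields depending on
arbitrary functions serve as multipliers. What we add is that the method applies to
the whole class \eqref{eq}--\eqref{null}, that an odd $g$ preserves the boundary, and
that $g$ can be fitted to the decay of the data. With the usual choice $g=\tan$, our
argument would need $\gamma\ge5$ and would miss the range $\delta<2/3$ of
\cite{Zha24}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}

In this section the time variable is $s$, the space variable is $y$, and
$D=[0,2]\times[0,2]$. We write $\partial=(\partial_s,\partial_y)$,
$Jv=(v,v_s,v_y)$ and
\[
\|v\|_k=\sum_{|\alpha|\le k}\ \sup_{0\le s\le2}
\|\partial^\alpha v(s,\cdot)\|_{L^2(0,2)} .
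\]
If $\Phi$ is a function of $(s,y,z)$ with $z\in\R^{3n}$, then $\Phi[v]$ means
$\Phi(s,y,Jv)$. The letter $h$ always denotes a triple $(h_0,h_1,h_2)$ of functions
whose values are \emph{symmetric} $n\times n$ matrices, and $|h|$ is the largest of
the three operator norms. We set
\[
h\cdot\partial^2v=h_0v_{ss}+h_1v_{sy}+h_2v_{yy},\qquad
L_hv=v_{ss}-v_{yy}-h\cdot\partial^2v .
\]
A smooth function on $D$ is called \emph{flat} if it vanishes to infinite order at
the two corners $(s,y)=(0,0)$ and $(0,2)$. Constants $C$ never depend on $\eps$.

\subsection{Pointwise estimates}

For smooth $v$ on $D$ we have the Sobolev inequality
\begin{equation}\label{sob}
\|v\|_{L^\infty(D)}\le\|v\|_{C^{0,1/2}(D)}\le C\|v\|_1 .
\end{equation}
For fixed $s$ this is the embedding $H^1(0,2)\subset C^{0,1/2}([0,2])$. H\"older
continuity in $s$ follows by applying
$\|w\|_{L^\infty}^2\le C\|w\|_{L^2}\|w\|_{H^1}$ to $w=v(s,\cdot)-v(s',\cdot)$.

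By \eqref{sob} and Leibniz's rule, $\|vw\|_2\le C\|v\|_2\|w\|_2$. If $\|v\|_3\le1$,
then $Jv$ and $\partial Jv$ are bounded, so the chain rule gives
$\|\Phi[v]\|_2\le C_\Phi$ for every smooth $\Phi$. Hence, by Taylor's formula in $z$,
smooth functions $h=O(|z|)$ and $f=O(|z|^2)$ satisfy
\begin{equation}\label{moser}
\|h[v]\|_2\le C\|v\|_3,\qquad \|f[v]\|_2\le C\|v\|_3^2
\qquad\text{whenever }\|v\|_3\le1 .
\end{equation}

\subsection{Energy estimates}

\begin{Lemma}\label{energy}
Suppose that $h\in C^1$, $|h|\le1/4$ and $v\in C^2$ on the region in question.
\begin{itemize}
\item[\rm(i)] On $D$, if $|\partial h|\le1$ and $v=0$ for $y=0$ and $y=2$, then
\[
\|v\|_1\le C\big(\|\partial v(0,\cdot)\|_{L^2}+\|L_hv\|_0\big).
\]
\item[\rm(ii)] On a triangle $\{s,y\ge0,\ y+2s\le\ell\}$, if $v=0$ for $y=0$,
$v=v_s=0$ for $s=0$, and $|L_hv|\le M|Jv|$ for some constant $M$, then $v\equiv0$.
\end{itemize}
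\end{Lemma}

\begin{proof}
Put
\[
e=v_s^T(I-h_0)v_s+v_y^T(I+h_2)v_y,\qquad j=v_s^Th_1v_s+2v_s^T(I+h_2)v_y .
\]
Then $\frac34|\partial v|^2\le e\le\frac54|\partial v|^2$ and
$|j|\le\frac32|\partial v|^2\le2e$. Since the $h_i$ are symmetric,
\[
\partial_se=\partial_yj+2v_s^TL_hv+O(|\partial h||\partial v|^2).
\]
Let $E(s)$ be the integral of $e$ over the section of the region at time $s$. A side
$y=\mathrm{const}$ on which $v=0$ contributes nothing to $E'$, because $j=0$ there.
The slanted side in (ii) contributes $j-2e\le0$. So in both cases
\[
E'\le C(1+\sup|\partial h|)E+\int|L_hv|^2dy .
\]
Moreover $\int|Jv|^2dy\le CE$ by Poincar\'e's inequality, with $C$ depending on $\ell$
in (ii). Gronwall's inequality gives both statements.
\end{proof}

\begin{Lemma}\label{third}
There are $\kappa,C_0>0$ such that, if $h$ and $v$ are smooth on $D$,
$\|h\|_2\le\kappa$, and $v=0$ for $y=0$ and $y=2$, then
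\[
\|v\|_3\le C_0\big(\|(v,v_s)(0,\cdot)\|_{H^3\times H^2}+\|L_hv\|_2\big).
\]
\end{Lemma}

\begin{proof}
For small $\kappa$, \eqref{sob} gives $|h|\le1/4$ and $|\partial h|\le1$. Let
\[
N=\|(v,v_s)(0,\cdot)\|_{H^3\times H^2}+\|L_hv\|_2+\kappa\|v\|_3 .
\]
Then
\begin{equation}\label{comm}
\|v_{ss}-v_{yy}\|_1+\sum_{k=0}^2\|L_h\partial_s^kv\|_0\le CN .
\end{equation}
Indeed, apart from derivatives of $L_hv$ of order at most two, the left side involves
only products $\partial^\alpha h_i\,\partial^\beta v$ with $|\alpha|\le2$,
$|\beta|\le3$ and $|\alpha|+|\beta|\le4$. In each of them $|\alpha|\le1$ or
$|\beta|\le2$, so one factor can be estimated in $L^\infty$ by \eqref{sob}.

By \eqref{comm}, at every time the two members of each of the pairs
\[
(v_{ss},v_{yy}),\qquad(v_{sss},v_{syy}),\qquad(v_{ssy},v_{yyy})
\]
differ by at most $CN$ in $L^2$. At $s=0$ the second members are bounded by the data.
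Therefore $\|\partial\partial_s^kv(0,\cdot)\|_{L^2}\le CN$ for $k\le2$. Lemma
\ref{energy}(i), applied to $\partial_s^kv$, now gives $\|\partial_s^kv\|_1\le CN$ for
$k\le2$. This bounds all derivatives of order at most three except the three second
members, and these are bounded through the first members. Thus $\|v\|_3\le CN$. For
small $\kappa$ the term $C\kappa\|v\|_3$ is absorbed on the left.
\end{proof}

\subsection{Existence on the square}

We quote the following classical linear theorem; see \cite{Fri,LP} for existence and
\cite{RM} for regularity. \emph{Let $S,B$ be smooth symmetric matrices on $D$, with
$S$ positive definite and $B$ invertible. Impose on the system $Sw_s=Bw_y+G$ constant,
homogeneous, maximal dissipative boundary conditions at $y=0$ and $y=2$. If $G$ and
$w(0,\cdot)$ are smooth and satisfy the compatibility conditions of all orders, then
there is a solution $w\in C^\infty(D)$.} We use it in the following form.

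\begin{Lemma}\label{linear}
Let $h$ be smooth on $D$ with $|h|\le1/4$, let $G$ be flat, and let
$v_0,v_1\in C_c^\infty(0,2)$. Then $L_hv=G$ has a flat solution with
$(v,v_s)=(v_0,v_1)$ for $s=0$ and $v=0$ for $y=0$ and $y=2$.
\end{Lemma}

\begin{proof}
Consider, for $w=(w_1,w_2)$, the system
\[
\begin{pmatrix}I-h_0&0\\0&I+h_2\end{pmatrix}w_s
=\begin{pmatrix}h_1&I+h_2\\I+h_2&0\end{pmatrix}w_y
+\begin{pmatrix}G\\0\end{pmatrix},
\qquad w(0,\cdot)=(v_1,v_0'),
\]
with $w_1=0$ for $y=0$ and $y=2$. The coefficient of $w_y$ is invertible, and its
quadratic form vanishes on the $n$-dimensional space $\{w_1=0\}$. So its signature is
$(n,n)$, and the boundary condition is maximal dissipative at both ends. All
derivatives of $w$ at the two corners, computed from the system and the data, are
zero. Hence the compatibility conditions hold, and there is a flat solution $w$. Set
$v=v_0+\int_0^sw_1\,ds'$. The second row gives $v_y=w_2$, and the first gives
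$L_hv=G$.
\end{proof}

\begin{Lemma}\label{local}
Let $h$ and $f$ be smooth on $D\times\R^{3n}$, with $h=O(|z|)$ and $f=O(|z|^2)$ as
$z\to0$. If $\eps$ is small and $(U_0,U_1)\in H_0^3(0,2)\times H_0^2(0,2)$ has norm at
most $\eps$, then the problem
\[
L_{h[U]}U=f[U],\qquad (U,U_s)|_{s=0}=(U_0,U_1),\qquad U|_{y=0}=U|_{y=2}=0
\]
has a solution $U\in C^2(D)$ with $\|U\|_{C^2(D)}\le C\eps$.
\end{Lemma}

\begin{proof}
For $k\ge1$ choose a pair $\phi^k$ of $C_c^\infty(0,2)$ functions within $2^{-k}\eps$
of $(U_0,U_1)$ in $H^3\times H^2$. Let $V^0=0$. Suppose that $V^k$ is flat and
$\|V^k\|_3\le3C_0\eps$. Then $f[V^k]$ is flat, and $\|h[V^k]\|_2\le\kappa$ for small
$\eps$ by \eqref{moser}. Lemma \ref{linear} provides a flat solution of
\[
L_{h[V^k]}V^{k+1}=f[V^k]
\]
with data $\phi^{k+1}$ and zero boundary values. By Lemma \ref{third} and
\eqref{moser},
\[
\|V^{k+1}\|_3\le C_0(2\eps+C\eps^2)\le3C_0\eps
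\]
if $\eps$ is small, independently of $k$. So all $V^k$ are defined, and by \eqref{sob}
their norms in $C^{2,1/2}(D)$ are at most $C\eps$.

For $k\ge1$ the difference $W^k=V^{k+1}-V^k$ satisfies
\[
L_{h[V^k]}W^k=f[V^k]-f[V^{k-1}]+\big(h[V^k]-h[V^{k-1}]\big)\cdot\partial^2V^k .
\]
The right side is bounded pointwise by $C\eps|JW^{k-1}|$. For small $\eps$, Lemma
\ref{energy}(i) therefore gives $\|W^k\|_1\le C2^{-k}\eps+\frac12\|W^{k-1}\|_1$. Hence
$\sum_k\|W^k\|_1<\infty$, and $V^k$ converges uniformly. By the Arzel\`a--Ascoli
theorem it converges in $C^2(D)$, and the limit is the required solution.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Since $\gamma>5/2$, we can fix an integer $m\ge2$ with $5m/(m-1)\le2\gamma$. For the
theorem of \cite{Zha24}, $m=6$ will do for every $\delta$. Let
\[
a(r)=(1-r^2)^m\quad(r\in\R),\qquad g(r)=\int_0^r\frac{dr'}{a(r')}\quad(|r|<1).
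\]
Then $g$ is an odd increasing diffeomorphism of $(-1,1)$ onto $\R$. Define new
coordinates by
\begin{equation}\label{change}
\xi=g(X),\quad\eta=g(Y),\qquad s=X+Y,\quad y=X-Y .
\end{equation}
The quadrant $\R^+\times\R^+=\{|\eta|\le\xi\}$ is mapped diffeomorphically onto the
triangle
\[
\Delta=\{|Y|\le X<1\}=\{s,y\ge0,\ s+y<2\}\subset D .
\]
The side $t=0$ goes to $s=0$, and the side $x=0$ goes to $y=0$. Moreover,
\begin{equation}\label{fields}
\partial_\xi=a(X)\partial_X,\quad\partial_\eta=a(Y)\partial_Y,\qquad
\partial_X=\partial_s+\partial_y,\quad\partial_Y=\partial_s-\partial_y .
\end{equation}

\subsection{Transformation of the system}

By \eqref{null}, in $\mathcal B$ the functions $A_2$ and $F$ vanish when $q=0$, and
$A_3$ and $F$ vanish when $p=0$. Hence
\begin{equation}\label{factor}
A_2=\sum_kq_kA_2^k,\qquad A_3=\sum_ip_iA_3^i,\qquad F=\sum_{i,k}p_iq_kF^{ik}
\qquad\text{in }\mathcal B,
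\end{equation}
where
\begin{gather*}
A_2^k=\int_0^1(\partial_{q_k}A_2)(u,p,\tau q)\,d\tau,\qquad
A_3^i=\int_0^1(\partial_{p_i}A_3)(u,\sigma p,q)\,d\sigma,\\
F^{ik}=\int_0^1\!\!\int_0^1(\partial_{p_i}\partial_{q_k}F)(u,\sigma p,\tau q)
\,d\sigma\,d\tau .
\end{gather*}
These functions are smooth on $\R^{3n}$, and $A_2^k$, $A_3^i$ are symmetric.

Let $u(t,x)=U(s,y)$. By \eqref{fields},
\begin{equation}\label{args}
(u,u_\xi,u_\eta)=\big(U,\,a(X)U_X,\,a(Y)U_Y\big).
\end{equation}
Evaluate $A_1$, $A_2^k$, $A_3^i$ and $F^{ik}$ at the right side of \eqref{args}, and put
\[
B_2=\sum_k(U_Y)_kA_2^k,\qquad B_3=\sum_i(U_X)_iA_3^i,\qquad
Q=\sum_{i,k}(U_X)_i(U_Y)_kF^{ik}.
\]
Wherever the point \eqref{args} lies in $\mathcal B$, \eqref{factor} says that
$A_2=a(Y)B_2$, $A_3=a(X)B_3$ and $F=a(X)a(Y)Q$. Also
\[
u_{\xi\eta}=a(X)a(Y)U_{XY},\qquad u_{\xi\xi}=a(X)\big(a(X)U_X\big)_X,\qquad
u_{\eta\eta}=a(Y)\big(a(Y)U_Y\big)_Y .
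\]
At such points, \eqref{eq} is therefore exactly $a(X)a(Y)$ times the system
\begin{equation}\label{new}
U_{XY}=A_1U_{XY}+B_2\big(a(X)U_X\big)_X+B_3\big(a(Y)U_Y\big)_Y+Q .
\end{equation}
In the variables $(s,y)$ this reads $L_{h[U]}U=f[U]$, with
\begin{align*}
h_0&=a(X)B_2+a(Y)B_3+A_1, & h_1&=2a(X)B_2-2a(Y)B_3,\\
h_2&=a(X)B_2+a(Y)B_3-A_1, & f&=a'(X)B_2U_X+a'(Y)B_3U_Y+Q .
\end{align*}
Because $a$ is a polynomial, these formulas define smooth functions of $(s,y)$ and
$z=JU$ on all of $D\times\R^{3n}$. The $h_i$ are symmetric, $h=O(|z|)$ and
$f=O(|z|^2)$. So Lemma \ref{local} applies to \eqref{new}.

\subsection{Control of the initial data}

On $t=0$ we have $X=-Y=y/2$ and $x=2g(y/2)$, with $0\le y<2$. Put
\[
\rho=\frac{dx}{dy}=\frac1{a(y/2)}\ge1 .
\]
Since $a$ is even, \eqref{fields} gives $\partial_s=\rho\,\partial_t$ on $t=0$. The
initial conditions in \eqref{ibc} thus become $(U,U_s)|_{s=0}=(U_0,U_1)$, where
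\[
U_0(y)=u_0(x),\qquad U_1(y)=\rho\,u_1(x).
\]

For $0\le r<1$ we have $(1-r)^m\le a(r)\le2^m(1-r)^m$. Integrating $1/a$ with the
upper bound gives $(1-y/2)^{1-m}\le C\langle x\rangle$. The lower bound then gives
$\rho\le C\langle x\rangle^{m/(m-1)}$. By the choice of $m$,
\begin{equation}\label{rho}
\rho^5\le C\langle x\rangle^{2\gamma}.
\end{equation}
Since $a'$ and $a''$ are bounded on $[0,1]$, we also have $|\rho_y|\le C\rho^2$ and
$|\rho_{yy}|\le C\rho^3$. For any function $w=w(x)$,
\[
\partial_y(\rho w)=\rho^2w'+\rho_yw,\qquad
\partial_y^2(\rho w)=\rho^3w''+3\rho\rho_yw'+\rho_{yy}w ,
\]
and every coefficient here is $O(\rho^3)$. We apply this to $\partial_yU_0=\rho u_0'$
and to $U_1=\rho u_1$. Using $dy=dx/\rho$, \eqref{rho} and \eqref{small}, we obtain
\begin{equation}\label{data}
\|U_0\|_{H^3(0,2)}^2+\|U_1\|_{H^2(0,2)}^2
\le C\int_0^\infty\rho^5\Big(\sum_{l=0}^3|\partial_x^lu_0|^2
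+\sum_{l=0}^2|\partial_x^lu_1|^2\Big)dx\le C\eps^2 .
\end{equation}

The traces of $U_0,U_0',U_0'',U_1,U_1'$ vanish at $y=0$ by \eqref{comp}. They also
vanish at $y=2$. To see this, take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. As
$R\to\infty$, the pairs $\chi(x/R)(u_0,u_1)$ converge to $(u_0,u_1)$ in the norm
\eqref{small}. Their transforms vanish near $y=2$, and by \eqref{rho} and
\eqref{data} they converge to $(U_0,U_1)$ in $H^3\times H^2$. We conclude that
$(U_0,U_1)\in H_0^3(0,2)\times H_0^2(0,2)$.

\subsection{Global existence and uniqueness}

For small $\eps_0$, Lemma \ref{local} gives a solution $U\in C^2(D)$ of \eqref{new}
with data $(U_0,U_1)$, with $U=0$ for $y=0$, and with $\|U\|_{C^2(D)}\le C\eps$.
Restrict $U$ to $\Delta$ and define $u(t,x)=U(s,y)$ by \eqref{change}. Then
$u\in C^2(\R^+\times\R^+)$, and $u$ satisfies \eqref{ibc}. Since $0<a\le1$ on $(-1,1)$,
\eqref{args} gives
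\begin{equation}\label{bound}
|u|+|u_\xi|+|u_\eta|\le C\eps .
\end{equation}
For small $\eps_0$, the point \eqref{args} therefore always lies in $\mathcal B$.
Multiplying \eqref{new} by $a(X)a(Y)$ shows that $u$ solves \eqref{eq} on all of
$\R^+\times\R^+$.

For uniqueness we use the notation of Section \ref{sec2} with $(t,x)$ in place of
$(s,y)$. Then \eqref{eq} reads $L_{h[u]}u=F[u]$, where now
\[
h=(A_2+A_3+A_1,\ 2A_2-2A_3,\ A_2+A_3-A_1).
\]
For the solution just constructed, $h[u]\in C^1$, and $|h[u]|\le1/4$ by \eqref{bound}
if $\eps_0$ is small. Let $\tilde u$ be any other global classical solution, not
assumed small. The difference $v=\tilde u-u$ has zero initial and boundary values,
and
\[
L_{h[u]}v=F[\tilde u]-F[u]+\big(h[\tilde u]-h[u]\big)\cdot\partial^2\tilde u .
\]
On each triangle $\{t,x\ge0,\ x+2t\le\ell\}$ the functions $Ju$, $J\tilde u$ and
$\partial^2\tilde u$ are bounded, so the right side is at most a constant times
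$|Jv|$. By Lemma \ref{energy}(ii), $v=0$ there. Since $\ell$ is arbitrary,
$\tilde u=u$. Theorem \ref{main} is proved. \qed

\end{document}
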